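\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pnl}{\mathcal{P}_{n,\lambda}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[A trace for projections with scalar sum]{A direct construction of a trace on $C^*$-algebras of $n$ projections with scalar sum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section*{Introduction}

This note is about the relations
\begin{equation}\label{rel}
p_1+\dots+p_n=\lambda 1,\qquad p_i=p_i^*=p_i^2\quad (1\le i\le n).
\end{equation}
Let $\Sigma_n$ be the set of real $\lambda$ for which they can be satisfied on a nonzero Hilbert space. For such $\lambda$ we write $\pnl$ for the universal $C^*$-algebra of (\ref{rel}). Kruglyak, Rabanovich and Samoilenko \cite{KRS} determined $\Sigma_n$. For $n\ge5$ it consists of the segment with end points
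$$
\alpha_n=\frac{n-\sqrt{n^2-4n}}{2},\qquad \beta_n=\frac{n+\sqrt{n^2-4n}}{2}
$$
and of certain rational numbers outside it.

Our purpose is to give a simpler proof of the following theorem of Shulman \cite[Theorems 11 and 14]{Sh}. {\it Each algebra $\pnl$, $\lambda\in\Sigma_n$, has a tracial state, and each subset of $\Sigma_n$ of cardinality continuum gives continuum many isomorphism classes of these algebras.}

The difficulty lies in finding the trace, since the second assertion then follows by a short count. In \cite{Sh} the trace is obtained as a limit of matrix traces along an ultrafilter. This requires two theorems of \cite{KRS}, both proved with explicit constructions and Coxeter functors:
\begin{itemize}
\item the description of $\Sigma_n$, which shows that its rational points are dense in it;
\item the existence of a finite-dimensional representation of (\ref{rel}) at each rational point of $\Sigma_n$.
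\end{itemize}
The later treatment by Musat and R\o rdam \cite[Section 2]{MR} rests on the same two theorems. Matrix solutions of (\ref{rel}) have also been obtained from spectral tetris with iterated Naimark complements \cite{CFMWZ}, and from the solution of Horn's problem \cite{BLR}.

The proof given here needs no matrix solutions, no information about $\Sigma_n$ and no passage to a limit in $\lambda$. It treats all $n$ and $\lambda$ at once. We observe that (\ref{rel}) makes every sum with a noncrossing pattern of indices a scalar; for instance, $\sum_{i,j}p_ip_jp_i=\lambda^21$. To find the trace of a polynomial, we project it orthogonally onto the span of these sums and read off the scalar. The resulting functional is positive because the orthogonal projection of a matrix algebra onto a $*$-subalgebra preserves positivity.

The projection we use is well known. It is the average over Wang's quantum permutation group \cite{Wang}, as computed by Banica and Collins \cite{BC}, and it appears in work on quantum exchangeability \cite{KS, Cu}. I have not found it applied to the existence of traces for (\ref{rel}). No theory of quantum groups is needed below.

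Chapter 1 proves the one fact about this projection that we need. Shulman's theorem is deduced in Chapter 2, as Theorems \ref{trace} and \ref{class}; the final count is hers. Chapter 1 and Section \ref{main} together form the complete proof. Sections \ref{typeI} and \ref{exact} are independent of it, and give short arguments for the results of \cite{Sh} on type I, nuclearity and exactness.

\section{Noncrossing sums in the free algebra}

Let $\F$ be the free unital complex $*$-algebra on self-adjoint generators $x_1,\dots,x_n$. The words in these letters, including the empty word $1$, form a basis, and $u^*$ is the word $u$ read backwards. We give $\F$ the inner product in which the words are orthonormal. Let $\F_k$ be the span of the words of length $k$.

A partition $\pi$ of $\{1,\dots,k\}$ is {\it noncrossing} if there are no $a<b<c<d$ with $a,c$ in one block and $b,d$ in another. Equivalently, when $1,\dots,k$ are placed in order around the boundary of a disc, the blocks can be drawn as disjoint connected graphs in the disc. For such $\pi$, let $|\pi|$ be the number of blocks and put
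$$
x_\pi=\sum x_{i_1}x_{i_2}\cdots x_{i_k},
$$
where the sum is over all $(i_1,\dots,i_k)$ that are constant on each block. For $k=0$ we put $x_\pi=1$.

Let $\N$ be the span of all the $x_\pi$, and let $\Phi:\F\to\N$ be the orthogonal projection. It acts on each finite-dimensional space $\F_k$ separately.

\begin{lemma}\label{squares}
For every $f\in\F$, the element $\Phi(f^*f)$ is a finite sum of elements $g^*g$ with $g\in\F$.
\end{lemma}

{\bf Proof.} Let $M$ be the algebra of complex matrices whose rows and columns are indexed by the words of length at most $\deg f$, with the Hilbert--Schmidt inner product. Define
$$
m:M\to\F,\qquad m(A)=\sum_{u,v}A_{uv}\,u^*v .
$$
If $g=\sum c_vv$, then $g^*g$ is the image of the positive matrix $(\overline{c_u}c_v)$, and every positive matrix is a sum of such matrices. Thus $f^*f=m(A)$ for some $A\ge0$, and it suffices to find $B\ge0$ with $\Phi(m(A))=m(B)$.

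Let $M_{kl}\subset M$ consist of the matrices supported on the pairs $(u,v)$ of lengths $(k,l)$. These spaces form an orthogonal decomposition of $M$, and $m$ maps $M_{kl}$ isometrically onto $\F_{k+l}$. Let $T^{kl}_\pi\in M_{kl}$ correspond to $x_\pi\in\F_{k+l}$, and let $D$ be the span of all the $T^{kl}_\pi$. Take for $B$ the orthogonal projection of $A$ onto $D$. Considering each $M_{kl}$ separately, we get $\Phi(m(A))=m(B)$.

The space $D$ is a $*$-subalgebra of $M$, by the usual rules for partition diagrams (cf.\ \cite[Proposition 1.9]{BS}). Indeed, draw $\pi$ in a rectangle with $k$ points on the top and $l$ on the bottom, numbered counterclockwise from the top right. Write $u$ along the top and $v$ along the bottom, both from left to right. The $(u,v)$ entry of $T^{kl}_\pi$ is $1$ if connected points carry equal letters, and is $0$ otherwise. So taking the adjoint turns the picture upside down. A product $T^{kl}_\pi T^{l'r}_\sigma$ vanishes unless $l=l'$, and
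$$
T^{kl}_\pi T^{lr}_\sigma=n^c\,T^{kr}_\kappa .
$$
Here we stack $\pi$ on top of $\sigma$, and $\kappa$ groups the outer points by the connected components of the resulting picture. Each of the $c$ components without outer points can carry any letter, which gives the factor $n^c$. The components are disjoint, so $\kappa$ is noncrossing.

Since $D=D^*$, the matrix $B$ is self-adjoint. Its negative part $B_-$ lies in the algebra $D$, and so is orthogonal to $A-B$. Therefore
$$
0\le\Tr(AB_-)=\Tr(BB_-)=-\Tr(B_-^2).
$$
Hence $B_-=0$, that is, $B\ge0$. \qed

\section{The $C^*$-algebras $\pnl$}

From now on $C^*$-algebras are unital and nonzero, and a {\it trace} is a tracial state. Following \cite{Sh}, we write $\Sigma_n(A)$ for the set of $\lambda$ such that (\ref{rel}) has a solution in $A$.

\subsection{Type I $C^*$-algebras}\label{typeI}

The argument of \cite{Sh} becomes shorter if one uses a maximal ideal in place of a composition series.

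\begin{prop}
If $A$ is of type I, then $\Sigma_n(A)$ is a finite subset of $\mathbb Q$. In particular, if $n\ge5$ and $\lambda\in\{\alpha_n,\beta_n\}$, then $\pnl$ has no unital $*$-homomorphism into a type I algebra, and so is not of type I.
\end{prop}

{\bf Proof.} Take an irreducible representation of the quotient of $A$ by a maximal ideal. Its image is simple and unital, and it contains the compact operators because $A$ is of type I. So the image is $M_d(\mathbb C)$ for some $d$. Taking matrix traces in (\ref{rel}) gives $\Sigma_n(A)\subset\frac1d\mathbb Z\cap[0,n]$. For $n\ge5$ we have $(n-3)^2<n^2-4n<(n-2)^2$, so $\alpha_n$ and $\beta_n$ are irrational. \qed

\subsection{The trace, and isomorphism classes of $\pnl$}\label{main}

Let $\rho:\F\to\pnl$ be the unital $*$-homomorphism with $\rho(x_i)=p_i$.

\begin{theorem}\label{trace}
For every $n$ and every $\lambda\in\Sigma_n$ there is a trace $\tau$ on $\pnl$. It is given by
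$$
\tau(\rho(f))\,1=\rho(\Phi(f)),\qquad f\in\F .
$$
\end{theorem}

{\bf Proof.} A nonempty noncrossing partition $\pi$ has a block of consecutive integers: take a block of least diameter. In $\rho(x_\pi)$, summation over the index of this block gives the factor $\sum_ip_i^s=\lambda1$, where $s$ is the size of the block. Deleting the block and repeating, we obtain
\begin{equation}\label{scalar}
\rho(x_\pi)=\lambda^{|\pi|}1 .
\end{equation}
So the formula $t(f)1=\rho(\Phi(f))$ defines a linear functional $t$ on $\F$ with $t(1)=1$. By Lemma \ref{squares}, $t(f^*f)\ge0$ for all $f$.

Let $R$ be the unitary operator on $\F_k$ that moves the first letter of each word to the end. It permutes the $x_\pi$ by rotating the disc, and this does not change $|\pi|$. Hence $R$ commutes with $\Phi$, and (\ref{scalar}) gives $t\circ R=t$. It follows that $t(fg)=t(gf)$ for all $f,g\in\F$.

It remains to pass from $\F$ to $\pnl$ by the GNS construction. The set $J=\{f:t(f^*f)=0\}$ is a left ideal by the Cauchy--Schwarz inequality. It is self-adjoint because $t$ is tracial, so it is a two-sided ideal. The element
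$$
h=\Big(\sum_ix_i-\lambda1\Big)^2+\sum_i(x_i^2-x_i)^2
$$
lies in $\N$, as one sees by expanding the squares. Thus $t(h)1=\rho(h)=0$, and so $J$ contains $\sum_ix_i-\lambda1$ and each $x_i^2-x_i$.

Give $\F/J$ the inner product $t(g^*f)$. Left multiplications by $x_1,\dots,x_n$ are symmetric idempotents on this space, with sum $\lambda1$. A symmetric idempotent is a contraction, so they extend to projections on the completion and define a representation of $\pnl$. The vector $1+J$ gives a state $\tau$ with $\tau\circ\rho=t$. It is a trace because $\rho(\F)$ is dense. \qed

\begin{theorem}\label{class}
For each $\lambda\in\Sigma_n$ there are at most countably many $\mu\in\Sigma_n$ with $\mathcal P_{n,\mu}\cong\pnl$. Consequently, if $E\subset\Sigma_n$ has cardinality continuum, then the algebras $\pnl$, $\lambda\in E$, fall into continuum many isomorphism classes.
\end{theorem}

{\bf Proof.} Projections at distance less than $1$ are unitarily equivalent, so they have the same trace. As $\pnl$ is separable, $\tau$ takes at most countably many values on projections. If $\mathcal P_{n,\mu}\cong\pnl$, then $\mu1$ is a sum of $n$ projections in $\pnl$, and so $\mu$ is a sum of $n$ of these values. This proves the first assertion. The second follows because a partition of $E$ into countable sets has continuum many parts. \qed

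\begin{remark}
For $n\ge5$ such sets $E$ exist, and one can see this without the description of $\Sigma_n$. A chain of $2\times2$ blocks, of the kind used in \cite{RS, KRS}, shows that $[2,3]\subset\Sigma_5\subset\Sigma_n$.

Let $\theta\in[0,1]$, and let $s_k$ be the fractional part of $k\theta$. On the coordinates $k,k+1$ of $\ell^2(\mathbb Z)$, the matrix $\operatorname{diag}(s_k,2-s_k)$ is the sum of the projections onto the two vectors $(\sqrt{s_k/2},\pm\sqrt{1-s_k/2})$. Taking direct sums over even $k$ and over odd $k$, we get four projections whose sum is diagonal with entries
$$
s_k+2-s_{k-1}=2+\theta-d_k,\qquad d_k=\lfloor k\theta\rfloor-\lfloor(k-1)\theta\rfloor\in\{0,1\}.
$$
Adding the projection $\operatorname{diag}(d_k)$ gives $(2+\theta)1$.
\end{remark}

\subsection{Exactness and nuclearity}\label{exact}

As in \cite{Sh}, we use the following facts. The full group algebra $C^*(\mathbb F_2)$ is not exact \cite{Wass}. Nuclear algebras are exact, and exactness passes to matrix algebras, to $C^*$-subalgebras and, by a theorem of Kirchberg, to quotients (see \cite{BO}).

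\begin{theorem}
If $n\ge6$ and $\lambda-2\in\Sigma_{n-5}$, then $\pnl$ is not exact. Moreover, whenever $\lambda>1$ and $\pnl$ is not exact, neither $\mathcal P_{n,n-\lambda}$ nor $\mathcal P_{n,\lambda/(\lambda-1)}$ is exact.
\end{theorem}

{\bf Proof.} The group $\mathbb Z_2*\mathbb Z_3$ contains $\mathbb F_2$. So its full $C^*$-algebra $C$ contains $C^*(\mathbb F_2)$ and is not exact. The algebra $C$ is generated by five projections with sum $2\cdot1$, namely the minimal spectral projections of the two generators. Hence $\pnl$ maps onto $C\otimes\mathcal P_{n-5,\lambda-2}$, which contains $C$. This proves the first assertion.

The substitution $p_i\mapsto1-p_i$ gives $\mathcal P_{n,n-\lambda}\cong\pnl$. For $\mu=\lambda/(\lambda-1)$ we use the reflection of \cite{KRS}, also called the Naimark complement. Let $\pnl$ act faithfully on $H$. Put $K=\bigoplus_ip_iH$, with coordinate projections $e_i$. Define an isometry $V:H\to K$ by $V\xi=\lambda^{-1/2}(p_i\xi)_i$, and put $q=1-VV^*$. Then $e_iqe_i=\mu^{-1}e_i$, so the operators $q_i=\mu\,qe_iq$ are projections on $qK$ with sum $\mu1$. They generate a quotient $B$ of $\mathcal P_{n,\mu}$.

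The map $U\eta=\mu^{1/2}(qe_i\eta)_i$ is an isometry from $K$ to $(qK)^n$. The matrix entries of $Ue_kU^*$ are $0$ or $q_k$, and those of $UqU^*$ are $\mu^{-1}q_iq_j$. So $C^*(e_1,\dots,e_n,q)$ embeds in $M_n(B)$. It contains the operators $Vp_iV^*=\lambda(1-q)e_i(1-q)$, which generate a copy of $\pnl$. Therefore $\mathcal P_{n,\mu}$ is not exact. \qed

\medskip

The parameters treated in \cite[Theorem 17]{Sh} lie in $3+\Sigma_{n-6}$, which is contained in $2+\Sigma_{n-5}$; for $n>10$ they include $[5,n-5]$. The second assertion carries non-exactness along the orbits of $\lambda\mapsto n-\lambda/(\lambda-1)$ in $(\alpha_n,\beta_n)$. It therefore contains the non-nuclearity result \cite[Theorem 19]{Sh}.

\subsection{Concluding remarks}\

1) Averaging a state over the ordinary permutations of $p_1,\dots,p_n$ would not suffice in Theorem \ref{trace}. That average involves all partitions, and a crossing sum such as $\sum_{i,j}p_ip_jp_ip_j$ need not be a scalar.

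\medskip

2) The trace in \cite{Sh} is, by construction, a limit of matrix traces. The proof above does not establish such an approximation for $\tau$, and Theorem \ref{class} does not require one.

\end{document}
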